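\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{The Cost of Agreement in Anomalous Vacillatory Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Fex}{\mathrm{TxtFex}}
\newcommand{\Fext}{\mathrm{TxtFext}}
\newcommand{\N}{\mathbb N}
\newcommand{\content}{\operatorname{content}}

\begin{document}

\begin{abstract}
A $\Fex^a_b$-learner eventually vacillates among at most $b$ hypotheses, each with at most $a$ errors. For a $\Fext^a_b$-learner these hypotheses must also code the same set. Beros, answering a question of Osherson, Stob and Weinstein, proved that $\Fex^*_2\not\subseteq\Fext^*_*$. We settle the question for all values of the parameters: $\Fex^a_b=\Fext^a_b$ if and only if $a=0$, or $b=1$, or $a$ is finite and $b=*$. In particular, one error and two hypotheses already separate the criteria. For finite parameters we show that $\Fex^a_b\subseteq\Fext^c_b$ exactly when $c\geq(2b-1)a$. We also show that, for fixed $b\geq2$ and all $c\geq a$, the least $d$ with $\Fex^a_b\subseteq\Fext^c_d$ is $2^{\max(2a-c,0)+o(a)}$.
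\end{abstract}

\maketitle

\section{Introduction}

A vacillating learner whose final hypotheses are required to agree can be compensated in two ways: with more errors or with more hypotheses. We determine how much compensation of each kind is needed. The upper bounds are effective transformations of learners, and the lower bounds are witnessed by uniformly computably enumerable ($u.c.e.$) families.

We write $W_h$ for the $c.e.$ subset of $\N$ with code $h$. For a $c.e.$ set $A$, the finite part enumerated by stage $s$ is $A_s$. An enumeration, or text, of $L$ is a function $f$ on $\N$ with range $L$. When a learner is reading $f$, we put $L_s=\content(f\upharpoonright s)$, where the content of a string is the set of its entries. A string is \emph{over} $L$ if its content is contained in $L$. We say that $A$ is an \emph{$a$-variant} of $L$, and write $A=^aL$, if $|A\triangle L|\leq a$. The bound $*$ means ``finite'' and counts as greater than every natural number. We abbreviate $\{1,\dots,b\}$ to $[b]$.

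A learner is a computable function from $\N^{<\N}$ to $\N$. A hypothesis is \emph{final} for a learner on $f$ if it is output on infinitely many initial segments of $f$.

\begin{Definition}[\cite{Case,OSW}]
Let $a,b\in\N\cup\{*\}$ with $b\neq0$, and let $M$ be a learner.
\begin{enumerate}
\item $M$ $\Fex^a_b$-learns $L$ if, on each enumeration of $L$, it outputs only finitely many distinct hypotheses, at most $b$ of them are final, and each final hypothesis codes an $a$-variant of $L$.
\item $M$ $\Fext^a_b$-learns $L$ if, in addition, on each enumeration of $L$ all final hypotheses code the same set.
\item A family belongs to $\Fex^a_b$, or to $\Fext^a_b$, if one learner learns all its members in the corresponding sense.
\end{enumerate}
\end{Definition}

The empty set has no enumerations and is learned vacuously. By the usual device of delaying outputs, there is an effective list $M_0,M_1,\dots$ of total learners such that a family learnable under one of these criteria is so learned by some $M_e$.

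Clearly $\Fext^a_b\subseteq\Fex^a_b$, with equality if $a=0$ or $b=1$. Osherson, Stob and Weinstein \cite{OSW} asked whether equality holds for $a=b=*$. Partial results were obtained in \cite{FJO}, which we quote in the form given in \cite{Beros}, and the question was answered in \cite{Beros}.

\begin{Theorem}[Fulk, Jain, Osherson]\label{fjo}
For each finite $b$ there is a constant $\kappa$ such that $\Fex^a_b\subseteq\Fext^{\kappa a}_b$ for all finite $a$. Also, $\Fex^a_*\subseteq\Fext^*_*$ for all finite $a$.
\end{Theorem}

\begin{Theorem}[Beros]\label{beros}
Some $u.c.e.$ family lies in $\Fex^*_2\setminus\Fext^*_*$.
\end{Theorem}

These theorems do not decide whether $\Fex^a_b=\Fext^a_b$ for any finite $a\geq1$ and any $b\geq2$. We decide all these cases. Theorem \ref{constant} shows that the best constant in Theorem \ref{fjo} is exactly $2b-1$. Hence the criteria differ for all finite $a\geq1$ and finite $b\geq2$. Theorem \ref{collapse} shows that $\Fex^a_*=\Fext^a_*$ for finite $a$, which is the optimal form of the second part of Theorem \ref{fjo}. Theorem \ref{tradeoff} determines the exponential rate at which hypotheses are traded for errors. Theorem \ref{beros} is used only in the concluding section, where it supplies the case $a=*$ of the classification.

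\section{Locking sequences and lists}

For a learner $M$ and a string $\sigma$ over $L$, let
$$Q(\sigma,L)=\{M(\tau):\tau\succeq\sigma\text{ and $\tau$ is over }L\}.$$
The first lemma is a version of the locking sequence lemma of Blum and Blum \cite{BB}.

\begin{Lemma}\label{lock}
Suppose that $M$ outputs only finitely many hypotheses on each enumeration of $L\neq\emptyset$. Every string over $L$ has an extension $\tau$ over $L$ such that $Q(\tau,L)$ is the set of final hypotheses of $M$ on some enumeration of $L$.
\end{Lemma}

\begin{proof}
Some extension $\tau$ over $L$ has $Q(\tau,L)$ finite. Otherwise, by alternately forcing a new hypothesis and appending the next element of $L$, we could build an enumeration with infinitely many hypotheses. Choose $\tau$ with $|Q(\tau,L)|$ least. Then $Q(\tau',L)=Q(\tau,L)$ for all $\tau'\succeq\tau$ over $L$. So $\tau$ extends to an enumeration of $L$ on which every member of $Q(\tau,L)$ is output infinitely often.
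\end{proof}

We call such a $\tau$ \emph{locking} for $L$. The next two lemmas say that vacillatory learning with a finite error bound amounts to learning a list of candidates. For $a=0$, compare the description of vacillatory learning by teams in \cite{CCJS}.

\begin{Lemma}\label{list}
Let $\mathcal F\in\Fex^a_b$. There is a computable procedure which, on each enumeration of each $L\in\mathcal F$, converges to a list of at most $b$ codes, one of which codes an $a$-variant of $L$.
\end{Lemma}

\begin{proof}
Let $M$ learn $\mathcal F$, and effectively list the pairs $(\sigma,P)$ where $\sigma$ is a string and $P$ is a nonempty finite set with $|P|\leq b$. A pair passes at stage $s$ if $\sigma$ is over $L_s$ and $M(\tau)\in P$ for all $\tau\succeq\sigma$ over $L_s$ of length at most $s$. Output $P$ from the earliest passing pair among the first $s$ pairs, or $\{0\}$ if there is none.

If $\sigma$ is over $L$ and $Q(\sigma,L)\subseteq P$, the pair passes at almost all stages. Any other pair fails at almost all stages. Pairs of the first kind exist by Lemma \ref{lock}, so the procedure converges to the earliest one. Its set $P$ contains the final hypotheses on any enumeration of $L$ extending $\sigma$.
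\end{proof}

Let $a$ be finite, and suppose we are given codes for $A_1,\dots,A_b$ and an enumeration of $L$. Call $i$ \emph{good} if $A_i=^aL$.

\begin{Lemma}\label{rank}
At each stage $s$ one can compute a ranking of $[b]$ with the following property. Let $G_k$ be the set of the $k$ highest ranked indices. If exactly $g\geq1$ indices are good, then for all large $s$ the set $G_g$ consists of the good indices, and $G_g,\dots,G_b$ do not depend on $s$.
\end{Lemma}

\begin{proof}
Let the score of $i$ be the largest $y\leq s$ with $|(A_{i,s}\triangle L_s)\cap[0,y)|\leq a$. Rank by decreasing score, breaking ties by index. The score of a good index tends to infinity. The score of any other index converges to the $(a+1)$st element of $A_i\triangle L$.
\end{proof}

In proving inclusions we may therefore assume that the learner is given fixed codes for $A_1,\dots,A_b$, with at least one index good. Indeed, our procedures will be uniform in the list, so at stage $s$ the learner can run stage $s$ of the procedure for the current list of Lemma \ref{list}. Short lists can be padded by repetition.

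In proving non-inclusions we construct, uniformly in $e$, $c.e.$ subsets $A_1,\dots,A_b$ of the column $C=\{\langle e,x\rangle:x\in\N\}$ such that $M_e$ fails on
$$\mathcal L_e=\{L\subseteq C: L=^aA_i\text{ for some }i\in[b]\}.$$
This suffices. The family $\mathcal L=\bigcup_e\mathcal L_e$ is $u.c.e.$, because $\mathcal L_e$ consists of the sets $(A_i\cup D)\setminus D'$ with $D,D'\subseteq C$ and $|D|+|D'|\leq a$. It is $\Fex^a_b$-learned by reading $e$ from the first datum and outputting the code of the highest ranked $A_i$.

\section{$\Fex^a_b\subseteq\Fext^c_b$ if and only if $c\geq(2b-1)a$}

The idea of the lower bound is as follows. We make $A_1,\dots,A_b$ look far apart at every stage, so that a learner with only $b$ hypotheses must dedicate one to each set. In the limit, however, the sets form a chain with steps of size $2a$. Adjacent sets have a common $a$-variant, which forces their hypotheses to agree. The hypothesis for the bottom of the chain then contains all $2a(b-1)$ elements added along the chain, and deleting $a$ elements from the target produces $a$ further errors.

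\begin{Theorem}\label{constant}
Let $a,b,c\in\N$ and $b\geq1$. If $c\geq(2b-1)a$, then $\Fex^a_b\subseteq\Fext^c_b$. Otherwise, some $u.c.e.$ family lies in $\Fex^a_b\setminus\Fext^c_b$.
\end{Theorem}

\begin{proof}[Proof of the inclusion]
Given $A_1,\dots,A_b$, draw an edge from $(j,t)$ to $(i,s)$ whenever $t<s$ and $|A_{j,t}\setminus A_{i,s}|\leq2a$. Let $A'_{i,s}$ be the union of the sets $A_{j,t}$ for which there is a path, possibly of length zero, from $(j,t)$ to $(i,s)$. These finite sets are computable and increase with $s$. Their union $A'_i$ is a $c.e.$ superset of $A_i$.

Fix $(i,s)$. For each $j$ occurring on a path to $(i,s)$, let $t_j$ be largest such that there is a path from $(j,t_j)$ to $(i,s)$. Thus $t_i=s$. If $j\neq i$, the first edge of such a path gives a $k$ with $t_k>t_j$ and $|A_{j,t_j}\setminus A_{k,t_k}|\leq2a$. Form the union of the sets $A_{j,t_j}$ in order of decreasing $t_j$. Each set after $A_{i,s}$ adds at most $2a$ elements, so $|A'_{i,s}\setminus A_{i,s}|\leq2a(b-1)$. Hence $|A'_i\setminus A_i|\leq2a(b-1)$.

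If $i$ and $j$ are good, then $|A_j\setminus A_i|\leq2a$. So each $(j,t)$ has an edge to some $(i,s)$, and $A'_j\subseteq A'_i$. By symmetry $A'_i=A'_j$, and this set is a $(2b-1)a$-variant of $L$. The learner outputs a fixed code for $A'_i$, where $i$ is currently ranked highest.
\end{proof}

\begin{proof}[Proof of the non-inclusion]
We may assume that $a\geq1$ and $c=(2b-1)a-1$. Fix $M=M_e$ and its column $C$, and list the strings over $C$ as $\sigma_0,\sigma_1,\dots$.

The construction consists of successive attempts. Attempt $j$ uses $\sigma=\sigma_j$. It begins by putting into every $A_i$ the content of $\sigma$, the first $j$ elements of $C$, and everything already in $A_1\cup\dots\cup A_b$. It then runs the rounds below. In parallel, and even if the rounds stall or halt, we enumerate $Q=Q(\sigma,C)$. If $b+1$ members of $Q$ appear, we pass to the next attempt.

A \emph{new pool for $i$} is a set of $a+2c+a+1=2a+2c+1$ elements of $C$, not yet in any of $A_1,\dots,A_b$, which we put into $A_i$ alone. Before round $0$, create a new pool $T^0_i$ for each $i$.

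\medskip
\textbf{Round $n$:}
\begin{enumerate}
\item Create a new pool $T_i^{n+1}$ for each $i$. Let $A_i^n$ denote the finite set now enumerated in $A_i$.
\item Consider each $i$, each $D=^aA_i^n$ with $\content(\sigma)\subseteq D\subseteq\bigcup_kA_k^n$, and each $\tau\succeq\sigma$ over $D$ with $|\tau|\leq|\sigma|+n$. Search for an $h\in Q(\tau,D)$ such that $W_h$ has enumerated all but at most $c$ elements of $D$. Call the $h$ found an \emph{$i$-witness} of this round. Wait until these finitely many searches have all succeeded.
\item Halt if, in this round and the preceding one (if any) taken together, some hypothesis has been both an $i$-witness and a $k$-witness with $i\neq k$.
\item If $n=0$, choose an $i$-witness $h_i$ for each $i$. For $2\leq i\leq b$, choose $X_i\subseteq T_i^0\cap W_{h_i}$ of size $2a$, and put $X_i$ into $A_k$ for all $k\geq i$. Let $X=X_2\cup\dots\cup X_b$.
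\item Put into every $A_k$ all elements of $\bigcup_iT_i^n\cup(C\cap[0,n])$ that lie outside $X\cup\bigcup_iT_i^{n+1}$.
\end{enumerate}

During steps (2) and (3), the pools $T_i^n$ and $T_i^{n+1}$ are contained in $A_i$ and disjoint from the other $A_k$. An $i$-witness of round $n$ omits at most $a+c$ elements of $A_i^n$. It therefore enumerates at least $a+c+1\geq2a$ elements of each of these two pools. In particular, step (4) can be carried out.

Suppose that $M$ $\Fext^c_b$-learns $\mathcal L_e$. We obtain a contradiction in each of four cases.

\smallskip
\textbf{Case 1:} There are infinitely many attempts. Then $A_1=C$, and $|Q(\sigma,C)|>b$ for every $\sigma$ over $C$. This contradicts Lemma \ref{lock}.

\smallskip
In the remaining cases we consider the last attempt. Here $|Q|\leq b$, and all witnesses belong to $Q$.

\smallskip
\textbf{Case 2:} A search in step (2) never succeeds. Then $A_i=A_i^n$, so the set $D$ of that search is in $\mathcal L_e$. It is nonempty, and no member of $Q(\tau,D)$ codes a $c$-variant of it. So $M$ fails on $D$.

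\smallskip
\textbf{Case 3:} Round $n$ halts because of the hypothesis $h$. Then $W_h$ contains more than $c$ elements from each of two different pools $T_i^n$ and $T_k^n$. So $W_h$ is not a $c$-variant of any of $A_1,\dots,A_b$. These $b$ sets differ pairwise in more than $2c$ elements, so no two have a common $c$-variant. Each contains $\content(\sigma)$, and so must have a $c$-variant coded in $Q\setminus\{h\}$. But $|Q\setminus\{h\}|<b$.

\smallskip
\textbf{Case 4:} Every round is completed. Then
$$A_i=(C\setminus X)\cup X_2\cup\dots\cup X_i.$$
In any two consecutive rounds, the sets of $i$-witnesses for $i\in[b]$ are $b$ disjoint nonempty subsets of $Q$. Hence $Q=\{h_1,\dots,h_b\}$, and $h_i$ is the only $i$-witness in every round.

Fix $i\geq2$, and let $L$ consist of $A_{i-1}$ and $a$ elements of $X_i$. Then $L\in\mathcal L_e$. Let $\tau\succeq\sigma$ be locking for $L$. For $k\in\{i-1,i\}$ and large $n$, the set
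$$D=(A_k^n\setminus X)\cup(L\cap X)$$
is an $a$-variant of $A_k^n$, and the triple $k,D,\tau$ is considered in step (2) of round $n$. Since $D\subseteq L$, we get $h_k\in Q(\tau,D)\subseteq Q(\tau,L)$. As $\tau$ is locking, $W_{h_{i-1}}=W_{h_i}$.

Thus all members of $Q$ code one set $H$, and $X\subseteq H$. Since $M$ learns the infinite set $A_1$, we have $H=^cA_1$. Choose $Z\subseteq(H\cap A_1)\setminus\content(\sigma)$ of size $a$. The set $A_1\setminus Z$ belongs to $\mathcal L_e$ and has an enumeration extending $\sigma$. On that enumeration every final hypothesis codes $H$, which errs on all $(2b-1)a>c$ elements of $X\cup Z$.
\end{proof}

\section{$\Fex^a_*=\Fext^a_*$ for finite $a$}\label{sec:collapse}

The good sets disagree at boundedly many numbers, and we would like to settle each disagreement by consulting the data. The obstacle is that infinitely many numbers may appear for a while to be disagreements. Writing each of them into a hypothesis would use infinitely many codes. We instead reuse a bounded supply of codes. A code is set aside when it has enumerated a number under dispute, and becomes available again when that dispute disappears.

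\begin{Theorem}\label{collapse}
For every finite $a$, $\Fex^a_*=\Fext^a_*$. If $b$ is also finite, then $\Fex^a_b\subseteq\Fext^a_d$ for $d=b!\,\bigl((2ab+1)2^{ab}\bigr)^{b-1}$.
\end{Theorem}

We need one lemma for removing numbers and one for adding them. Only the case $p=K$ of the first lemma is used in this section.

\begin{Lemma}\label{mask}
Given $K\in\N$ and codes for $c.e.$ sets $I\subseteq U$, there are distinct $x_1,\dots,x_m\in U\setminus I$, with $m\leq K$, such that the following hold. For $0\leq p\leq K$, write $F_p=\{x_1,\dots,x_{\min(p,m)}\}$.
\begin{enumerate}
\item If $|U\setminus I|\leq K$, then $F_K=U\setminus I$.
\item One can compute lists $\ell_s$ of length at most $K$ which, for almost all $s$, begin with $x_1,\dots,x_m$. If $|U\setminus I|>K$, then $\ell_s=(x_1,\dots,x_m)$ for almost all $s$.
\item One can compute a code for $P_p=I\cup F_p$.
\item One can compute codes for sets $V_p(s)$ such that $V_p(s)=U\setminus F_p$ for almost all $s$. For fixed $p$ at most $3K^2+1$ distinct codes occur, and for $p=K$ at most $2K+1$ occur.
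\end{enumerate}
The computations are uniform in $K$, $p$, $s$ and the given codes.
\end{Lemma}

\begin{proof}
Arrange that $I_s\subseteq U_s$ and $U_0=\emptyset$. Order $U$ by age, that is, by stage of entry, with ties broken by size. Let $t_0=0$, and let $t_{g+1}$ be the least $s>t_g$ with $|U_{t_g}\setminus I_s|\leq K$, if there is one. Thus $t_1=1$. Let $\ell_0$ be empty. For $s\geq1$, take the largest $g$ with $t_{g+1}\leq s$, and let $\ell_s$ list $U_{t_g}\setminus I_s$, oldest first.

Numbers join the list only at its end and only at the stages $t_g$. They leave only by entering $I$. Let $x_1,\dots,x_m$ be, in order of age, the numbers that join and never leave. Only finitely many numbers are older than any one of them, so almost every $\ell_s$ begins with $x_1,\dots,x_m$. If $|U\setminus I|\leq K$, then every $t_g$ is defined and every element of $U\setminus I$ joins. Otherwise only finitely many $t_g$ are defined, and the list is eventually constant. This proves (1) and (2).

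Fix $p$, and let $E_s$ be the set of entries in the first $p$ positions of $\ell_s$. A number that joins $E_s$ stays until it enters $I$. Hence $I\cup\bigcup_sE_s=I\cup F_p$, which proves (3).

For (4) we enumerate sets $N_0,N_1,\dots$, called \emph{masks}. Initially all are empty and $N_0$ is current. At stage $s$, keep the current mask if it is so far disjoint from $E_s$. If it is not, make current the least numbered mask that is so far disjoint from $E_s$. Then put $U_s\setminus E_s$ into the current mask. Define $V_p(s)=I\cup N_r$, where $N_r$ is the mask current at stage $s$, taken with everything that it will ever receive.

To count the masks used, let $x\in E_s$. Suppose that $x$ entered $U$ at stage $u$, where $t_g<u\leq t_{g+1}$, and let $v$ be least with $x\in E_v$. Then $t_{g+2}\leq v\leq s$. So far $x$ has been put only into masks current at stages in $[u,v)$. A change of mask at a stage in $(u,v)$ requires some number $y$ to join the first $p$ positions at that stage. This $y$ is older than $x$, so it lies in $U_{t_{g+1}}$. As it is listed after stage $t_g$, it occurs in one of $\ell_{t_g}$, $\ell_{t_{g+1}}$, $\ell_{t_{g+2}}$. Since $x$ occurs in the last of these, there are at most $3K-1$ such $y$, and each joins the first $p$ positions only once. So $x$ is in at most $3K$ masks. At most $3K^2$ masks therefore meet $E_s$ at stage $s$, and only $N_0,\dots,N_{3K^2}$ are ever current.

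If $p=K$, then $v=t_{g+2}$, and the only stage in $(u,v)$ at which the mask can change is $t_{g+1}$. Then $x$ is in at most two masks, and only $N_0,\dots,N_{2K}$ are ever current.

From some stage on, $F_p\subseteq E_s$. After that stage the current mask is disjoint from $F_p$, and no element of $F_p$ enters any mask. So $V_p(s)\subseteq U\setminus F_p$ for large $s$. Conversely, an element of $U\setminus(I\cup F_p)$ lies in no $E_s$, so it enters every mask that is current infinitely often. As finitely many masks are used, the current mask is of this kind for almost all $s$.
\end{proof}

\begin{Lemma}\label{slot}
From $n\in\N$ and codes for $c.e.$ sets $I\subseteq U$, one can compute codes for $S_1,\dots,S_n\subseteq U$ such that the following hold whenever $|U\setminus I|\leq n$.
\begin{enumerate}
\item The sets $S_j\setminus I$ are disjoint, have at most one element each, and cover $U\setminus I$.
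\item Given an enumeration of any $L$, one can choose at each stage one of the $2^n$ sets $I\cup\bigcup_{j\in w}S_j$, for $w\subseteq[n]$, so that the chosen set is $I\cup(U\cap L)$ at almost all stages.
\end{enumerate}
The choice procedure is uniform, and is total even if $|U\setminus I|>n$.
\end{Lemma}

\begin{proof}
Keep $n$ slots. At stage $s$, first evict any occupant that belongs to $I_s$. Then fill the vacant slots, as far as possible, with the least elements of $U_s\setminus I_s$ that have no slot. Let $S_j$ be the set of all numbers that ever occupy slot $j$.

An element of $U\setminus I$ is never evicted. Suppose that $x$ is the least one that never gets a slot. At all late stages $x$ is the least number waiting, so no slot is or falls vacant. The $n$ permanent occupants and $x$ then give $|U\setminus I|>n$. This proves (1).

For (2), put $j$ in $w$ at stage $s$ if $S_{j,s}\setminus I_s$ is nonempty and its least element is in $L_s$. If $S_j\setminus I=\{x\}$, then eventually $j\in w$ just when $x\in L$. If $S_j\subseteq I$, it does not matter whether $j\in w$.
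\end{proof}

We now describe the form of our hypotheses. Let $A_1,\dots,A_b$ be given, with at least one index good, and put $K=ab$. For each nonempty $G\subseteq[b]$, apply Lemma \ref{mask} to
$$I^G=\bigcap_{i\in G}A_i\quad\text{and}\quad U^G=\bigcup_{i\in G}A_i.$$
At stage $s$, let $G_1\subset\dots\subset G_b$ be as in Lemma \ref{rank}. We mark the objects belonging to $G_k$ with a superscript $k$, as in $I^k$, $U^k$, $\ell^k_s$, $F^k_p$, $P^k_p$ and $V^k_p(s)$. The learner chooses codes for sets $R_k\subseteq P^k_K$, for $2\leq k\leq b$, in a way to be specified. It then outputs a code for $H_b$, where
\begin{equation}\label{hyp}
H_1=I^1,\qquad H_k=I^k\cup\bigl(H_{k-1}\cap V^k_K(s)\bigr)\cup R_k.
\end{equation}
This code is computed from the codes of the constituent sets, and has no other dependence on $s$.

\begin{Lemma}\label{frame}
Let $k^*$ be the largest $k$ with $|U^k\setminus I^k|\leq K$, and let $F=\bigcup_{k\geq k^*}F^k_K$. The following hold for all large $s$.
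\begin{enumerate}
\item The number $k^*$, the sets $G_{k^*},\dots,G_b$, and the set $F$ do not depend on $s$.
\item Outside $F$, the set $H_b$ agrees with $A_i$ for every good $i$.
\item If $x\in F$ and $k$ is largest with $x\in F^k_K$, then $x\in H_b$ if and only if $x\in R_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g$ be the number of good indices. For large $s$, each element of $U^g\setminus I^g$ is an error of some good set, so $|U^g\setminus I^g|\leq ag\leq K$. Thus $k^*\geq g$, and Lemma \ref{rank} gives (1).

There are finitely many $G$, so for large $s$ we have $V_K^k(s)=U^k\setminus F^k_K$ for every $k$. Also $I^k\subseteq H_k\subseteq U^k$, and hence $I^k\subseteq H_{k-1}\subseteq U^k$ for $k\geq2$. By \eqref{hyp}, $H_k$ agrees with $R_k$ on $F^k_K$ and with $H_{k-1}$ elsewhere. Since $F_K^1=\emptyset$, this gives (3). It also shows that $H_b$ agrees with $H_{k^*}$ outside $F$. By Lemma \ref{mask}(1), $U^{k^*}\setminus I^{k^*}\subseteq F$. As $H_{k^*}$ and all the good sets lie between $I^{k^*}$ and $U^{k^*}$, (2) follows.
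\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Choose $R_k$ by applying Lemma \ref{slot}(2) to $I^k\subseteq P_K^k$ with $n=K$. For large $s$ we have $R_k=I^k\cup(F^k_K\cap L)$ for all $k\geq2$. Fix a good $i$. By Lemma \ref{frame}, at almost all stages
$$H_b=(A_i\setminus F)\cup(L\cap F).$$
This is a single set, and it is an $a$-variant of $L$. The code output is determined by the ranking and, for each $k\geq2$, by one of $2K+1$ codes for $V_K^k(s)$ and one of $2^K$ codes for $R_k$. This gives the stated $d$. The procedure is uniform in the length of the list, so Lemma \ref{list} also gives $\Fex^a_*\subseteq\Fext^a_*$.
\end{proof}

\section{The least $d$ with $\Fex^a_b\subseteq\Fext^c_d$}

For finite $a\leq c$ and finite $b$, let $\delta(a,b,c)$ be the least $d$ such that $\Fex^a_b\subseteq\Fext^c_d$. It is finite by Theorem \ref{collapse}.

Informally, the learner faces a prediction problem. The disputed numbers arrive one after another, and $A_1,\dots,A_b$ act as experts giving advice on each. The learner may look up the right answer in the data, but each look-up doubles the number of codes it needs. Without look-ups it makes about $2a$ errors, and each look-up saves one error.

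\begin{Theorem}\label{tradeoff}
Let $b\geq2$ be finite.
\begin{enumerate}
\item If $a\leq c\leq2a$, then $\delta(a,b,c)\geq2^{2a-c+1}$, as witnessed by $u.c.e.$ families.
\item If $a\leq c\leq2a$, then $\delta(a,2,c)\leq(4a+1)\,2^{2a-c+1}$.
\item For all $c\geq a\geq2$,
$$\log_2\delta(a,b,c)=\max(2a-c,0)+O_b(a^{2/3}\log a),$$
where the implied constant depends only on $b$.
\end{enumerate}
\end{Theorem}

The proof of (1) uses markers that move until suitable stabilizing strings have been found, an idea taken from \cite{Beros}. We arrange the strings in a binary tree and finish with the halving argument familiar from mistake-bounded prediction \cite{Littlestone}.

\begin{proof}[Proof of Theorem \ref{tradeoff}(1)]
It suffices to treat $b=2$. Let $1\leq d<2^{2a-c+1}$ and $n=2a+1$. Fix $M=M_e$ and its column $C$. We put $A_1=C$ and build $A_2$ using markers $x_1<\dots<x_n$ in $C$. For $u\in\{0,1\}^k$ with $k\leq n$, let
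$$L_u=C\setminus\{x_j:1\leq j\leq k\text{ and }u_j=0\}.$$
Write $u^-$ for $u$ without its last bit, and identify sets with their characteristic functions.

A \emph{certificate of level $0$} is a string $\tau_\emptyset$ over $C$ with $|Q(\tau_\emptyset,C)|\leq d$. Given $x_1,\dots,x_k$ and the strings of level $k-1$, a \emph{certificate of level $k$} consists of a number $s_0$ and, for each $u\in\{0,1\}^k$, a bit $\beta_u$ and a string $\tau_u\succeq\tau_{u^-}$ over $L_u$, such that
$$W_{h,s}(x_k)=\beta_u\quad\text{for all }h\in Q(\tau_u,L_u)\text{ and all }s\geq s_0.$$
Being a certificate is a $\Pi^0_1$ property of these finite data. For each level, fix an effective infinite list of all tuples of the appropriate form, called candidates.

We maintain a sequence $\gamma_0,x_1,\gamma_1,\dots,x_n,\gamma_n$, where $\gamma_k$ is a candidate of level $k$, initially the first one. Each marker is always chosen above all numbers occurring earlier in the sequence.

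\medskip
\textbf{Stage $s$:} Look for the least $k$ such that $s$ steps of search show that $\gamma_k$ is not a certificate, relative to the entries before it. If there is one, advance $\gamma_k$ to the next candidate. Then, for $j=k+1,\dots,n$ in turn, move $x_j$ to a value above $s$ and reset $\gamma_j$ to the first candidate. In any case, finish by putting into $A_2$ every element of $C\cap[0,s]$ that is not now a marker.

\medskip
A current marker has never been enumerated in $A_2$. Suppose that $M$ $\Fext^c_d$-learns $\mathcal L_e$.

\smallskip
\textbf{Case 1:} Some $\gamma_k$ is advanced infinitely often. Take $k$ least. All entries before $\gamma_k$ settle, the earlier candidates settling on certificates, and the later markers tend to infinity. So $A_2=C\setminus\{x_1,\dots,x_k\}$. Every candidate of level $k$ is refuted relative to the settled entries. For $|u|=k$ we have
$$|L_u\triangle A_1|+|L_u\triangle A_2|=k\leq2a+1,$$
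so $L_u\in\mathcal L_e$.

If $k=0$, a locking string for $C$ is a certificate. If $k>0$, then $\tau_{u^-}$ does not contain $x_k$, so it is over $L_u$ and extends to a locking string $\tau_u$ for $L_u$. Each $Q(\tau_u,L_u)$ is finite and its members code one set. These strings, with suitable bits and a large $s_0$, form a certificate. Either way we have a contradiction.

\smallskip
\textbf{Case 2:} All entries settle. Then each $\gamma_k$ is a certificate and $A_2=C\setminus\{x_1,\dots,x_n\}$. As above, $L_u\in\mathcal L_e$ for $|u|=n$. The sets $Q_u=Q(\tau_u,L_u)$ are nonempty, and $Q_{u0},Q_{u1}\subseteq Q_u$.

Build $u\in\{0,1\}^n$ one bit at a time. Let $v$ be the part built so far. If $\beta_{vj}\neq j$ for some bit $j$, append that bit. Every member of $Q_{vj}$ is then wrong about whether $x_{|v|+1}\in L_u$. Otherwise $Q_{v0}$ and $Q_{v1}$ are disjoint, and we append a bit $j$ with $|Q_{vj}|\leq|Q_v|/2$.

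Since $|Q_\emptyset|<2^{2a-c+1}$, the second alternative occurs at most $2a-c$ times. So the first occurs at least $c+1$ times. No member of $Q_u$ codes a $c$-variant of $L_u$, and $M$ fails on any enumeration of $L_u$ extending $\tau_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tradeoff}(2)]
Use the hypotheses \eqref{hyp} with $b=2$ and $K=2a$. Here $I^2=A_1\cap A_2$ and $F=F^2_K\subseteq A_1\triangle A_2$. Apply Lemma \ref{slot} to $I^2\subseteq P^2_K$ to obtain $S_1,\dots,S_{2a}$. At each stage we choose a map $w:[2a]\to\{1,2\}$ and set
$$R_2=\bigcup_j\bigl(S_j\cap A_{w(j)}\bigr).$$
Reserve $c-a$ slots on which $w$ is always $1$, and $c-a$ slots on which it is always $2$. Divide the remaining slots into $2a-c$ pairs. For a pair $\{j,j'\}$, let $y$ be the least element of $(S_{j,s}\cup S_{j',s})\setminus I^2_s$. Put $w(j)=w(j')=1$ if $y$ exists and $A_{1,s}$ agrees with $L_s$ at $y$. Otherwise put $w(j)=w(j')=2$.

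If a pair holds an element of $F$, then $y$ converges to the least such element, and $w$ converges on the pair to the index of the set that is correct at $y$. So $R_2\cap F$ is eventually constant. By Lemma \ref{frame}, so is $H_2$.

Fix a good $i$. In the limit, $H_2$ makes at most one error on the elements of $F$ held by a pair. If it makes one, then both sets err on that pair: the chosen set at the larger element and the other set at the smaller. So on the pairs $H_2$ makes no more errors than $A_i$. Elsewhere it differs from $A_i$ only on elements of $F$ in the $c-a$ slots reserved for the other set. Hence $H_2=^cL$. There are two rankings, at most $4a+1$ codes for $V^2_K(s)$, and $2^{2a-c}$ maps $w$.
\end{proof}

For general $b$ we make the prediction problem explicit. In each of a sequence of trials, a set $J\subseteq[b]$ of experts says yes and the others say no. A predictor answers yes, answers no, or makes a \emph{query}, which counts as giving the correct answer. The correct answer is then revealed. The trials are divided into consecutive blocks.

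A \emph{rule} is a map from subsets of $[b]$ to the three actions which is monotone for the order $\text{no}<\text{query}<\text{yes}$ and sends $\emptyset$ to no. Monotonicity will ensure that our hypotheses are $c.e.$ The predictor below adapts the weighted majority algorithm of Littlestone and Warmuth \cite{LW}. The related trade-off between mistakes and abstentions is studied in \cite{SZB}.

\begin{Lemma}\label{predict}
Let $a\geq1$, $0\leq t\leq a$ and $B=\lceil a^{1/3}\rceil$. There is a computable predictor which fixes a rule at the start of each block, using only the earlier trials, and follows it throughout the block, with the following properties whenever all blocks have length at most $B$.
\begin{enumerate}
\item It never has more than $t$ mistakes in excess of those of any expert.
\item If some expert makes at most $a$ mistakes, it makes at most $a-t+O_b(a^{2/3})$ queries.
\end{enumerate}
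\end{Lemma}

\begin{proof}
Put $\eta=B^{-2}$, $\lambda=1+\eta$ and $\rho=\lambda^B\leq e^{1/B}$. If the predictor has so far made $\mu$ mistakes and expert $i$ has made $\varepsilon_i$, give expert $i$ the weight $\lambda^{\mu-\varepsilon_i-t}$. Let $\Phi$ be the total weight.

The rule for a block uses the weights at the start of that block. Of $J$ and its complement, call the one of smaller starting weight the \emph{light side}, taking the complement in case of a tie. If the light side has starting weight at most $1/\rho$, answer as the other side does. Otherwise make a query. This is a rule, since enlarging $J$ increases its weight and decreases that of its complement.

Within a block each weight stays within a factor $\rho$ of its starting value. A weight increases only when the predictor errs and the expert is right. That expert is then on the light side, and so has starting weight at most $1/\rho$. Hence no weight ever exceeds $1$, which proves (1).

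At a mistake, $\Phi$ increases by $\eta$ times the current weight of the light side. This increase is at most $\eta$, and also at most $\eta\rho^2\Phi/2$. At a query, both sides have current weight above $\rho^{-2}$, so $\Phi$ decreases by at least $(\eta/\lambda)\rho^{-2}\geq\eta\rho^{-3}$. At other trials $\Phi$ does not increase.

Suppose that there are $q\geq1$ queries and $\mu\leq a+t$ mistakes in all, of which $\mu_0$ precede the first query. Just before that query,
$$\rho^{-2}\leq\Phi\leq b\lambda^{-t}\exp(\mu_0\eta\rho^2/2).$$
Since $\ln\lambda\geq\eta/\lambda\geq\eta/\rho$, this gives
$$\rho^3\mu_0\geq2t-2\rho\ln(b\rho^2)/\eta.$$
At the same moment $\Phi\leq b$, and $\Phi$ stays positive, so $q\eta\rho^{-3}\leq b+(\mu-\mu_0)\eta$. Together these inequalities give
$$q\leq\rho^3(a+t)-2t+O_b(1/\eta)=a-t+O_b(a/B+B^2),$$
which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tradeoff}(3)]
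The lower bound follows from (1). Since $\delta$ does not increase with $c$, we may assume for the upper bound that $c\leq2a$. Let $t=c-a$, and let $B$ be as in Lemma \ref{predict}. We use the hypotheses \eqref{hyp} and must choose the sets $R_k$.

\medskip
\textbf{Stage $s$:} For each $k\geq2$, divide the positions $1,\dots,K$ of the list $\ell^k_s$ into $\lceil K/B\rceil$ fixed intervals of length at most $B$. These are the blocks of level $k$; some may contain no entries. Concatenate $\ell^b_s,\ell^{b-1}_s,\dots,\ell^2_s$ in this order. Delete every occurrence of a number after its first, leaving the other entries in their blocks.

Regard each remaining number $x$ as a trial, with $J=\{i:x\in A_{i,s}\}$ and with correct answer yes just when $x\in L_s$. Keep only the longest initial segment of trials on which some expert makes at most $a$ mistakes, and run the predictor. This assigns to each block a rule and a number $n\leq B$ of queries. The sum of these numbers is at most $2a-c+O_b(a^{2/3})$.

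Consider a block of level $k$, with positions $p+1,\dots,p'$. Let $Y$ be the set of all $x$ such that its rule sends $\{i:x\in A_i\}$ to yes. Let $Z$ be the set of all $x$ such that the rule sends this set to query or yes. By monotonicity, $Y$ and $Z$ are unions of intersections of the $A_i$, so we have codes for them. Put
$$U'=P^k_{p'}\cap Z,\qquad I'=U'\cap\Bigl(P^k_p\cup Y\cup\bigcup_{k'>k}P^{k'}_K\Bigr).$$
Let $T$ be the set chosen at stage $s$ by Lemma \ref{slot}(2), applied to $I'\subseteq U'$ with the block's number $n$. The block contributes the set
$$V^k_p(s)\cap P^k_{p'}\cap(Y\cup T).$$
Let $R_k$ be the union of the contributions of the blocks of level $k$. Then $R_k\subseteq P^k_K$, as required.

\medskip
Now let $s$ be large, and let $k^*$ and $F$ be as in Lemma \ref{frame}. By Lemma \ref{mask}(2), the lists $\ell_s^k$ with $k>k^*$ have reached their limits, and $\ell^{k^*}_s$ begins with the elements of $F^{k^*}_K$. So the sequence of trials begins with the elements of $F$, each occurring once, in a fixed order and in fixed blocks. On these trials the approximations to $L$ and to the $A_i$ are correct. A good expert errs on at most $a$ of them, so none is cut off. The predictor's answers on $F$ are therefore independent of $s$.

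We claim that $H_b$ gives these same answers on $F$. Consider a block of level $k\geq k^*$ as above, and let
$$D=(F^k_{p'}\setminus F^k_p)\setminus\bigcup_{k'>k}F^{k'}_K.$$
This is the set of elements of $F$ whose trials are in that block. Since $I^{k'}\subseteq I^k$ for $k'>k$, we have $U'\setminus I'=D\cap(Z\setminus Y)$. Every element of this set is queried, so $|U'\setminus I'|\leq n$. Only finitely many instances of Lemmas \ref{mask} and \ref{slot} are ever used. For large $s$ it follows that
$$T=I'\cup(U'\cap L)\quad\text{and}\quad V^k_p(s)\cap P^k_{p'}=I^k\cup(F^k_{p'}\setminus F^k_p).$$
By the second equation, an element $x$ of $D$ can enter $R_k$ only through this block, and does so just when $x\in Y\cup T$. By the first, this happens just when $x\in Y$ or $x\in(Z\setminus Y)\cap L$. That is the predictor's answer at $x$. Lemma \ref{frame}(3) now proves the claim.

Fix a good $i$. For large $s$, the set $H_b$ agrees with $A_i$ outside $F$ and with the predictor on $F$. So it is independent of $s$, and by Lemma \ref{predict}(1) it has at most $|A_i\triangle L|+t\leq c$ errors.

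It remains to count codes. The code output is determined by the ranking, the codes for the sets $V^k_K(s)$, and the following data for each block: its rule, its number $n$, the code for $V^k_p(s)$, and the $n$ bits selecting $T$. There are $O_b(a^{2/3})$ blocks, each with at most $3^{2^b}(B+1)(3K^2+1)$ choices apart from the bits. So there are $2^{O_b(a^{2/3}\log a)}$ choices for everything except the bits. For each of them, the bits number at most $2a-c+O_b(a^{2/3})$ in total. This proves the upper bound.
\end{proof}

\section{Conclusion}

Our results combine with Theorem \ref{beros} to answer the question of Osherson, Stob and Weinstein at every level of the two hierarchies. For the second part of the following statement we also use Case's theorem \cite{Case} that $\Fex^0_{d+1}\not\subseteq\Fex^*_d$ for every finite $d\geq1$.

\begin{Theorem}
Let $a,b,c,d\in\N\cup\{*\}$ with $b,d\neq0$.
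\begin{enumerate}
\item $\Fex^a_b=\Fext^a_b$ if and only if $a=0$, or $b=1$, or $a$ is finite and $b=*$.
\item Suppose that at least one of $a,b,c,d$ is $*$. Then $\Fex^a_b\subseteq\Fext^c_d$ if and only if $a\leq c$, $b\leq d$, and either $a$ is finite or $b=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), the cases $a=0$ and $b=1$ are immediate, so let $a\geq1$ and $b\geq2$. If $a=*$, the classes differ by Theorem \ref{beros}. If $a$ and $b$ are finite, they differ by Theorem \ref{constant}. If $a$ is finite and $b=*$, they coincide by Theorem \ref{collapse}.

For (2), the condition $b\leq d$ is necessary by Case's theorem, and the last condition is necessary by Theorem \ref{beros}. If $c<a$, the family of all $(c+1)$-variants of $\N$ is in $\Fex^a_1$. A $\Fext^c_*$-learner for it would have a locking string $\tau$ for $\N$, with all members of $Q(\tau,\N)$ coding one cofinite set $H$. It would then fail on the set obtained from $\N$ by deleting $c+1$ elements of $H\setminus\content(\tau)$. So $a\leq c$ is necessary.

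Conversely, assume the three conditions. The case $b=1$ is immediate, so let $a$ be finite. If $d=*$, apply Theorem \ref{collapse}. If $d$ is finite, then $b$ is finite and $c=*$, and Theorem \ref{constant} applies.
\end{proof}

When all four parameters are finite and $c\geq a$, the inclusion holds just when $d\geq\delta(a,b,c)$. We have shown that $\delta(a,b,c)=b$ exactly when $c\geq(2b-1)a$. For smaller $c$ we have determined $\delta$ to within a factor $O(a)$ when $b=2$, and to within a factor $2^{o(a)}$ for each fixed $b$. We have not found its exact value in that range.

\end{document}
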